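\documentclass{amsart}
\usepackage{amssymb}

\def\A{\mathcal{A}}
\def\Br{\mathcal{H}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\X{\mathfrak{X}}
\def\v{\varphi}
\def\p{\partial}
\def\Om{\Omega}
\def\eps{\varepsilon}
\def\rel{\Omega^1_{\mathrm{rel}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson (co)homology and complete intersections]
{Poisson (co)homology and isolated complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson cohomology, Poisson homology, isolated singularities, Gauss--Manin connection}
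\subjclass[2020]{17B63, 32S40, 53D17}

\begin{abstract}
Any $n-2$ functions of $n$ variables define a Jacobian Poisson structure. When they define an isolated singularity, we express all its Poisson (co)homology spaces in terms of the Brieskorn module and the Gauss--Manin connection, for every $n$ and, for analytic germs, without any homogeneity assumption. For weight homogeneous polynomials we obtain a closed formula for the Poincar\'e series, up to a correction governed by the period map. The correction vanishes for general forms of any given degrees $\geq2$, except one cubic or two quadrics. It does not vanish for a pair of diagonal quartics so that, unlike in dimension three, the weights do not determine the answer.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a Poisson algebra, defined by Lichnerowicz \cite{Li}, records its Casimirs, its outer derivations and its deformations. Together with Poisson homology \cite{Bry}, it reduces to de Rham cohomology in the symplectic case, but it is hard to compute near a point where the rank of the bracket drops. A natural class of such brackets is attached to $k=n-2$ functions $\v=(\v_1,\dots,\v_k)$ of $n$ variables by
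\begin{equation}\label{bracket}
\{f,g\}\,dx_1\wedge\dots\wedge dx_n=d\v_1\wedge\dots\wedge d\v_k\wedge df\wedge dg .
\end{equation}
These are the Jacobian Poisson structures. The smooth fibres $X_t=\{\v=t\}$ are symplectic surfaces, with symplectic form $\omega=dx_1\wedge\dots\wedge dx_n/d\v_1\wedge\dots\wedge d\v_k$.

For $n=3$, Pichereau \cite{Pi} determined the Poisson (co)homology when $\v$ is weight homogeneous with an isolated singularity; a family of cubics had been treated by Van den Bergh \cite{vdB}. Pelap \cite{Pe} adapted the method to two weight homogeneous polynomials in four variables and computed the (co)homology of the Sklyanin bracket. Some non-isolated singularities are treated in \cite{HTWZ} for $n=3$ and in \cite{TZ} for $n=4$. For arbitrary $n$, the zeroth Poisson homology is known from the work of Greuel \cite{G1} and Etingof--Schedler \cite{ES}, and the Poisson homology of singular complete intersections was studied by Fresse \cite{Fr}. Brieskorn modules have also been used for Nambu structures of top degree, see \cite{Ko}.

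We remove from Pichereau's theorem both the restriction on the dimension and the homogeneity. We assume only that $X_0$ is a surface with an isolated singularity. The algebra $\A$ is either a polynomial algebra, with $\v$ weight homogeneous, or the algebra of convergent power series, with $\v$ arbitrary. Let $R$ be the algebra of functions of $t=(t_1,\dots,t_k)$. Let $\Br=\A/\{\A,\A\}$ be the Brieskorn module, which is free over $R$ of rank the Milnor number $\mu$, and let $\nabla$ be its Gauss--Manin connection. Our main result, Theorem \ref{main}, gives for every $m$ an exact sequence
$$
0\to\frac{\Om^m_R\otimes\Br+\nabla\Br\wedge\Om^{m-1}_R}{\nabla\omega\wedge\Om_R^{m-1}}
\to H_m(\A,\v)\to\{\eta\in\Om_R^{m-2}\mid\nabla\omega\wedge\eta=0\}\to0,
$$
where $H_m(\A,\v)\simeq H^{n-m}(\A,\v)$. In particular, $H^1(\A,\v)$ is the module of vector fields on the base which preserve the periods of $\omega$. If $r$ is its rank, then
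$$
\rk_R H^i(\A,\v)=\mu\binom{k}{i-2}-\binom{k}{i-1}+\binom{r+1}{i}.
$$
Suppose that the $\v_j$ have no linear terms. If the link of $X_0$ has first Betti number zero, then $r=0$ and all these modules are free (Propositions \ref{surface} and \ref{free}). For an arbitrary isolated singularity in three variables, $r=0$ except for the weight homogeneous germs whose degree is the sum of the weights (Proposition \ref{dim3}).

In the weight homogeneous case, the Poincar\'e series are given by a closed formula in the weights as soon as $H^1(\A,\v)=0$ (Proposition \ref{series}). The results of \cite{Pi} and \cite{Pe} suggest that this vanishing always holds when the bracket has nonzero degree. We prove it when some fibre has $k-1$ independent nodes, and hence for general forms of any given degrees (Proposition \ref{nodes} and Corollary \ref{generic}). However, it is false in general. Proposition \ref{quartic} shows that it fails for
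$$
\v_1=x_1^4+x_2^4+x_3^4+x_4^4,\qquad \v_2=\lambda_1x_1^4+\lambda_2x_2^4+\lambda_3x_3^4+\lambda_4x_4^4 ,
$$
with distinct $\lambda_i$. Thus the periods cannot be eliminated from the main theorem in favour of the weights. We do not classify all the maps with $r>0$ when $n\geq4$.

\section{The Poisson complex associated to a complete intersection}

\subsection{Hypotheses and notation}\label{hyp}
Let $n=k+2\geq3$. We treat two cases simultaneously.
\begin{itemize}
\item \emph{Graded case:} $\F$ is a field of characteristic zero, $\A=\F[x_1,\dots,x_n]$ with positive integer weights $\varpi_i$, each $\v_j$ is weight homogeneous of degree $d_j>0$, and $R=\F[t_1,\dots,t_k]$.
\item \emph{Local case:} $\F=\C$, $\A=\C\{x_1,\dots,x_n\}$, $\v(0)=0$, and $R=\C\{t_1,\dots,t_k\}$.
\end{itemize}
We view $\A$ as an $R$-algebra by $t_j\mapsto\v_j$. For an $R$-module $N$ we put $N_\v=N\otimes_R\F$ and $\Tor_i(N)=\Tor_i^R(N,\F)$. We call $N$ \emph{acyclic} if $\Tor_i(N)=0$ for $i>0$. Let $J\subset\A$ be the ideal of $k\times k$ minors of the Jacobian matrix of $\v$. Our standing hypothesis is that
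$$
\A_{sing}:=\A/(\langle\v_1,\dots,\v_k\rangle+J)\quad\text{is finite-dimensional.}
$$
Then $\v_1,\dots,\v_k$ is a regular sequence, so $\A$ is acyclic, and $X_0=\Spec\A_\v$ is a normal surface. Moreover $\A/J$ is a finite $R$-module, and it is torsion by Sard's theorem. Hence $J$ has height at least $3$. We let $U\subset\Spec\A$ be the complement of the zeros of $J$, so that $U_0=U\cap X_0$ is the smooth locus of $X_0$. We call $\v$ \emph{minimal} if $d\v_j(0)=0$ for all $j$.

\subsection{The Poisson complex}
Let $\Om^m$ and $\X^m$ be the free $\A$-modules of $m$-forms and $m$-vector fields. Put $\nu=dx_1\wedge\dots\wedge dx_n$ and $\Theta=d\v_1\wedge\dots\wedge d\v_k$. Let $\pi$ be the bivector (\ref{bracket}). The contraction $\iota:\Om^m\to\Om^{m-2}$ with $\pi$ satisfies
\begin{equation}\label{iota}
\iota(df\wedge dg)=\{f,g\},\qquad \iota(d\v_j\wedge\alpha)=d\v_j\wedge\iota\alpha,\qquad\iota\nu=\Theta .
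\end{equation}
The Poisson homology $H_m(\A,\v)$ is the homology of $\Om^\bullet$ for the $R$-linear operator
$$\delta=\iota d-d\iota,$$
and the Poisson cohomology $H^i(\A,\v)$ is that of $(\X^\bullet,[\pi,\cdot\,])$. Since $d\Theta=0$, the bracket is unimodular, and contraction with $\nu$ identifies the two complexes up to sign \cite{Xu}. Therefore
$$H^i(\A,\v)\simeq H_{n-i}(\A,\v).$$

In the graded case we give $dx_i$ the degree $\varpi_i$, and we set
$$
w=\sum_j d_j-\sum_i\varpi_i,\qquad \vec e=\sum_i\varpi_ix_i\frac{\p}{\p x_i},\qquad \vec e_R=\sum_jd_jt_j\frac{\p}{\p t_j}.
$$
Then $\iota$ and $\delta$ have degree $w$, and $\omega$ has degree $-w$.

\section{Isolated singularities and the Brieskorn module}

\subsection{A division lemma}
Let $V=\bigoplus_j\F\,dt_j$ and $\Om^p_R=R\otimes\wedge^pV$, which we view inside $\Om^p$. For $I\subset\{1,\dots,k\}$, let $d\v_I$ be the ordered product of the $d\v_j$, $j\in I$. Put
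$$
L^m=\bigoplus_{|I|=m}\A\,d\v_I,\qquad M^m=L^{m-1}\wedge\Om^1\ \ (m\geq1),\qquad \rel=\Om^1/L^1,
$$
and $M^0=\A$. Forms of negative degree are zero. The next lemma is a variant of the de Rham--Saito lemma \cite{S2}.

\begin{lma}\label{division}
\begin{enumerate}
\item The wedge product gives $\wedge^{m-1}V\otimes\rel\simeq M^m/L^m$.
\item We have $\iota(\Om^m)\subset L^{m-2}$, and the kernel of $\iota$ on $\Om^m$ is $M^m$.
\item The modules $\rel$ and $M^m$ are acyclic, $(\rel)_\v=\Om^1(\A_\v)$ is torsion-free over $\A_\v$, and $M^m_\v\to\Om^m_\v$ is injective.
\end{enumerate}
\end{lma}

\begin{proof}
Locally on $U$, complete the $d\v_j$ to a basis of $\Om^1$ by $\theta_1,\theta_2$, with $\iota(\theta_1\wedge\theta_2)=1$. Then $\iota$ sends $d\v_I\wedge\theta_1\wedge\theta_2$ to $d\v_I$ and kills the other basis monomials. So (1) and (2) hold over $U$.

The $\A$-module $\rel$ has projective dimension at most $1$, so it has depth at least $2$ at the primes containing $J$. Hence it equals its module of sections over $U$, and so does $L^m$. The surjection in (1), being injective over $U$, is therefore injective. It follows that $M^m$ also equals its module of sections over $U$, and this gives (2).

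The map $L^1_\v\to\Om^1_\v$ is injective over $U_0$, hence injective. So $\rel$ is acyclic. Also $\Om^1(\A_\v)$ has projective dimension at most $1$ over $\A_\v$ and is locally free on $U_0$, so it is torsion-free. By (1), $M^m$ is acyclic and $M^m_\v$ is torsion-free. The last map is injective because it is so over $U_0$.
\end{proof}

\subsection{The Brieskorn module}
Let $\Br=\A/\{\A,\A\}$. Multiplication by $\nu$ identifies it with the Brieskorn module $\Om^n/\Theta\wedge d\Om^1$. The following result is due to Greuel \cite{G1}, after Brieskorn \cite{Bri} for $k=1$; see also \cite[Ch.~8]{Lo}.

\begin{prp}\label{greuel}
The sequence
\begin{equation}\label{relDR}
0\to R\to\A\xrightarrow{\ d\ }\rel\xrightarrow{\ \iota d\ }\A\to\Br\to0
\end{equation}
is exact, and $\Br$ is a free $R$-module whose rank is the Milnor number $\mu$ of $X_0$. The sequence remains exact after tensoring with $\F$ over $R$.
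\end{prp}

\begin{proof}
By Lemma \ref{division}, $\iota d\alpha=0$ means that $d\alpha\in M^2$, that is, that $\alpha$ is relatively closed. So in the local case the first sentence is Greuel's theorem. The second follows because all the terms are acyclic.

In the graded case there is a short direct argument. A homogeneous form $\beta$ on $X_0$ satisfies $\deg(\beta)\beta=d\iota_{\vec e}\beta+\iota_{\vec e}\,d\beta$. Thus $df=0$ in $\Om^1(\A_\v)$ implies $f\in\F$. If $\beta$ is a $1$-form with $\iota d\beta=0$, then $\iota_{\vec e}\,d\beta$ vanishes on $U_0$, hence vanishes, and $\beta$ is exact. If $\beta$ is a $2$-form, then $d\beta$ vanishes on $U_0$, so that $\deg(\beta)\,\iota\beta=\iota d(\iota_{\vec e}\beta)$. Hence the image of $\iota d$ in $\A_\v$ is $\iota(\Om^2_\v)=J\A_\v$. So the reduction of (\ref{relDR}) is exact, and $\Br_\v=\A_{sing}$. The first four terms of (\ref{relDR}) are graded, bounded below and acyclic, hence free. The graded Nakayama lemma now gives the exactness of (\ref{relDR}) and the freeness of $\Br$.
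\end{proof}

\subsection{The Gauss--Manin connection}\label{GM}
We enlarge $\Br$ by its first derivatives. Let $\Br^+$ be the quotient of $\A^{k+1}$, whose elements we write as $[f]+\sum_j\p_j[f_j]$, by the relations
\begin{equation}\label{relations}
\sum_j\p_j[\xi(\v_j)]=[\Div\xi],\qquad\xi\in\X^1 .
\end{equation}
An element $c\in R$ acts by $c[f]=[cf]$ and $c\,\p_j[f]=\p_j[cf]-[(\p c/\p t_j)f]$. This is well defined, since $c$ sends the relation of $\xi$ to that of $c\xi$.

By Lemma \ref{division}, a vector field $\xi$ kills all the $\v_j$ if and only if $\iota_\xi\nu=\Theta\wedge\alpha$ for some $1$-form $\alpha$, and then $\Div\xi=\pm\iota d\alpha$. So there is an exact sequence
\begin{equation}\label{Hplus}
0\to\Br\to\Br^+\to T\to0,\qquad T=\A^k/\{(\xi(\v_j))_j\mid\xi\in\X^1\}.
\end{equation}
Taking $\iota_\xi\nu=\pm df\wedge dg\wedge\bigwedge_{i\neq j}d\v_i$ in (\ref{relations}) gives $\p_j[\{f,g\}]=0$. We obtain an operator satisfying the Leibniz rule,
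$$
\nabla=\sum_jdt_j\otimes\p_j:\Br\to\Om^1_R\otimes_R\Br^+ .
$$

Let $\F=\C$. Outside the discriminant of $\v$ the module $T$ vanishes, and $[f]\mapsto f\omega$ identifies $\Br$ with the bundle of the spaces $H^2(X_t,\C)$. This is Grothendieck's comparison theorem in the graded case. In the local case $X_t$ is the Milnor fibre and the statement is in \cite{G1}. If $\xi$ lifts the vector field $\zeta$ on the base, the relation of $f\xi$ reads
$$\nabla_\zeta[f]=[\Div(f\xi)-f\Div\zeta],$$
and the right-hand side is the class of $\L_\xi(f\omega)$. So $\nabla$ is the Gauss--Manin connection. Accordingly, over any field we write $\omega$ for $[1]\in\Br$.

\section{Poisson (co)homology associated to an isolated singularity}

We consider the $R$-modules
\begin{align*}
\K^m&=\Om^m_R\otimes\Br+\nabla\Br\wedge\Om_R^{m-1}\ \subset\ \Om^m_R\otimes\Br^+,\\
Z^p&=\{\eta\in\Om^p_R\mid\nabla\omega\wedge\eta=0\ \text{ in }\Om_R^{p+1}\otimes\Br^+\}.
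\end{align*}

\subsection{A presentation of $\K^m$}
Put $C^p=L^p/\iota(\Om^{p+2})$. We have $C^{k-1}\simeq T$, because $\iota(\iota_\xi\nu)=\iota_\xi\Theta$.

\begin{lma}\label{Cp}
For $1\leq m\leq k$, the $R$-module $C^{m-1}$ is finite and torsion, of projective dimension at most $1$. The map
$$
\gamma:C^{m-1}\to\bigoplus_{|N|=k-m}C^{k-1},\qquad b\mapsto(d\v_N\wedge b)_N,
$$
is injective, and it is injective on $\Tor_1$.
\end{lma}

\begin{proof}
By (\ref{iota}), $J=\iota(\Om^2)$ kills $C^{m-1}$, which is therefore finite and torsion. Lemma \ref{division} gives the acyclic resolution
\begin{equation}\label{resC}
0\to M^{m+1}\to\Om^{m+1}\xrightarrow{\ \iota\ }L^{m-1}\to C^{m-1}\to0 .
\end{equation}
It shows that $\Tor_2(C^{m-1})=0$ and $\Tor_1(C^{m-1})=\{\alpha\in\Om_\v^{m+1}\mid\iota\alpha=0\}/M_\v^{m+1}$.

Suppose that the class of $\alpha$ is killed by $\gamma$. Then $d\v_N\wedge\alpha=\Theta\wedge\beta_N$ in $\Om^{k+1}_\v$ for all $N$, with $\beta_N\in\Om^1_\v$. Subtracting from $\alpha$ the element $\sum_N\pm d\v_{N^c}\wedge\beta_N$ of $M_\v^{m+1}$, we may assume that $d\v_N\wedge\alpha=0$ for all $N$. In the local basis used for Lemma \ref{division}, this says that $\alpha$ is a section of $L^{m+1}_\v$ over $U_0$. Since $X_0$ is normal, $\alpha\in L^{m+1}_\v\subset M_\v^{m+1}$. So $\gamma$ is injective on $\Tor_1$.

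Now lift $\gamma$ to minimal free resolutions $P_1\subset P_0$ and $P_1'\subset P_0'$ of its source and target. By what precedes, $\gamma$ maps $P_1$ isomorphically onto a direct summand of $P_1'$. Let $x\in P_0$ satisfy $\gamma(x)\in P_1'$, and choose $c\neq0$ in $R$ with $cx\in P_1$. Then $c\gamma(x)\in\gamma(P_1)$, so $\gamma(x)=\gamma(y)$ with $y\in P_1$. As $cx-cy\in P_1$ is killed by $\gamma$, we get $x=y\in P_1$. Hence $\gamma$ is injective.
\end{proof}

Define a surjection $\kappa:L^m\oplus L^{m-1}\to\K^m$ by
$$
\kappa\Bigl(\sum_Ia_I\,d\v_I,\ \sum_Kb_K\,d\v_K\Bigr)=\sum_Idt_I\otimes[a_I]+\sum_K\nabla[b_K]\wedge dt_K .
$$
It is $R$-linear for the action $c\cdot(a,b)=(ca-dc\wedge b,\,cb)$. The Leibniz rule gives
\begin{equation}\label{kappaeta}
\kappa(-d\eta,\eta)=\nabla\omega\wedge\eta,\qquad\eta\in\Om_R^{m-1}.
\end{equation}

\begin{prp}\label{presentation}
The kernel of $\kappa$ is $\{(\iota d\alpha,-\iota\alpha)\mid\alpha\in\Om^{m+1}\}$. For $0\leq m\leq k$ there is an exact sequence
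\begin{equation}\label{extK}
0\to\Om^m_R\otimes\Br\to\K^m\to C^{m-1}\to0 .
\end{equation}
In particular $\K^m$ is finite, of rank $\mu\binom km$ and of projective dimension at most $1$. Moreover, $\Tor_1(\K^m)$ embeds in $\wedge^mV\otimes\Tor_1(\Br^+)$.
\end{prp}

\begin{proof}
For $m>k$ the first claim holds because $\K^m=0$ and $\iota(\Om^n)=L^k$. For $m=0$ everything follows from (\ref{Hplus}). So let $1\leq m\leq k$, and let $\widetilde\K^m$ be the quotient of $L^m\oplus L^{m-1}$ by the pairs in the statement. These form a submodule, as $c\in R$ sends the pair of $\alpha$ to the pair of $c\alpha$.

For $m=k$, the pair of $\iota_\xi\nu$ is $(\Div\xi\cdot\Theta,-\iota_\xi\Theta)$, which is the relation (\ref{relations}). In general, if $|N|=k-m$, then
$$dt_N\wedge\kappa(a,b)=\kappa\bigl(d\v_N\wedge a,\,(-1)^{|N|}d\v_N\wedge b\bigr).$$
When $(a,b)$ is the pair of $\alpha$, the argument on the right is, up to sign, the pair of $d\v_N\wedge\alpha$. An element of $\Om_R^m\otimes\Br^+$ vanishes if its products with all these $dt_N$ do. So $\kappa$ factors through $\widetilde\K^m$.

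The second projection maps $\widetilde\K^m$ onto $C^{m-1}$. By Lemma \ref{division}, its kernel is $L^m/\iota d(M^{m+1})=\Om^m_R\otimes\Br$. Thus $\kappa$ maps this extension to the sequence (\ref{Hplus}) tensored with $\Om^m_R$. It is the identity on the submodules and, up to signs, it is $\gamma$ on the quotients. By Lemma \ref{Cp}, $\kappa$ is injective on $\widetilde\K^m$, which proves the first two claims. Finally, since $\Br$ is free, $\Tor_1(\K^m)$ embeds in $\Tor_1(C^{m-1})$. So the last claim also follows from Lemma \ref{Cp}.
\end{proof}

\subsection{The spaces $H_m(\A,\v)$}

\begin{thm}\label{main}
Under the hypothesis of Section \ref{hyp}, for every $m$ there is an exact sequence of finite $R$-modules
$$
0\to\K^m/(\nabla\omega\wedge\Om_R^{m-1})\xrightarrow{\ \sigma\ }H_m(\A,\v)\xrightarrow{\ \iota\ }Z^{m-2}\to0,
$$
where $\sigma(\kappa(a,b))$ is the class of $a+db$.
\end{thm}

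\begin{proof}
We use one consequence of Lemma \ref{division}(1) and Proposition \ref{greuel}:
\begin{equation}\label{star}
\text{if } b\in L^p\text{ and }db\in L^{p+1},\text{ then } b\in\Om^p_R .
\end{equation}
Indeed, the coefficients of $b$ are then killed by $d:\A\to\rel$.

1. \emph{The map $\sigma$.} For $(a,b)\in L^m\oplus L^{m-1}$, the form $a+db$ lies in $M^m$ and its differential lies in $M^{m+1}$. Both are killed by $\iota$, so $a+db$ is a cycle. The map $(a,b)\mapsto a+db$ is $R$-linear and sends $(\iota d\alpha,-\iota\alpha)$ to $\delta\alpha$. By Proposition \ref{presentation} it induces a map $\K^m\to H_m(\A,\v)$. We also see that $\iota$ kills all boundaries.

Suppose that $a+db=\delta\alpha$. Subtracting the pair of $\alpha$, we may assume that $a+db=0$. By (\ref{star}), this holds exactly when $(a,b)=(-d\eta,\eta)$ with $\eta\in\Om_R^{m-1}$. By (\ref{kappaeta}), the kernel of our map is $\nabla\omega\wedge\Om_R^{m-1}$.

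2. \emph{The image of $\iota$.} Let $\alpha\in\Om^m$ be a cycle, and put $\eta=\iota\alpha\in L^{m-2}$. Then $d\eta=\iota d\alpha\in L^{m-1}$, so $\eta\in\Om_R^{m-2}$ by (\ref{star}). Moreover $\nabla\omega\wedge\eta=\kappa(-\iota d\alpha,\iota\alpha)=0$. Conversely, let $\eta\in Z^{m-2}$. By (\ref{kappaeta}) and Proposition \ref{presentation}, there is $\alpha\in\Om^m$ with $\iota\alpha=\eta$ and $\iota d\alpha=d\eta$. This $\alpha$ is a cycle.

3. \emph{Exactness in the middle.} This is clear for $m=0$. For $m\geq1$, let $\alpha$ be a cycle with $\iota\alpha=0$. By Lemma \ref{division}, $\alpha=\sum_{|I|=m-1}d\v_I\wedge\alpha_I$ with $\alpha_I\in\Om^1$. Then $0=\delta\alpha=\pm\sum_I(\iota d\alpha_I)\,d\v_I$, so $\iota d\alpha_I=0$ for all $I$. By Proposition \ref{greuel}, $\alpha_I\in d\A+L^1$. Hence $\alpha\in L^m+dL^{m-1}$.
\end{proof}

\begin{cor}\label{ranks}
We have $H^0(\A,\v)=R$ and $H^n(\A,\v)\simeq\Br$, and restriction to $R$ gives
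$$H^1(\A,\v)\simeq\{\zeta\in\Der R\mid\nabla_\zeta\omega=0\text{ in }\Br^+\}.$$
If $r$ is the rank of this module, then $Z^{k-i}$ has rank $\binom ri$, and
$$
\rk_R H^i(\A,\v)=\mu\binom{k}{i-2}-\binom{k}{i-1}+\binom{r+1}{i}.
$$
If $r=0$, then $H_m(\A,\v)\simeq\K^m/(\nabla\omega\wedge\Om^{m-1}_R)$ for all $m<n$.
\end{cor}

\begin{proof}
We have $\K^m=0$ for $m>k$, and $Z^k=\Om^k_R$. With $dt=dt_1\wedge\dots\wedge dt_k$, we have $\nabla\omega\wedge\iota_\zeta dt=dt\otimes\nabla_\zeta\omega$. This gives the first sentence. A form $\eta\in\Om_R^p$ with $p<k$ lies in $Z^p$ if and only if $\eta\wedge dt_N\in Z^{k-1}$ whenever $|N|=k-1-p$. So $Z^{k-1}$ determines all the $Z^p$. Over the fraction field of $R$, this condition identifies $Z^{k-i}$ with the $i$-th exterior power of $Z^{k-1}$. The remaining claims follow from Theorem \ref{main}, using $\binom r{i-1}+\binom ri=\binom{r+1}i$.
\end{proof}

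For $\F=\C$, Section \ref{GM} shows that $k-r$ is the generic rank of the period map $t\mapsto[\omega]\in H^2(X_t,\C)$.

\subsection{Poincar\'e series}
In the graded case, let $e_m$ be the $m$-th elementary symmetric function of $q^{\varpi_1},\dots,q^{\varpi_n}$, and let $\eps_m$ be that of $q^{d_1},\dots,q^{d_k}$. Put $A=\prod_i(1-q^{\varpi_i})^{-1}$, $B=\prod_j(1-q^{d_j})^{-1}$, and
$$
\Phi_m=A\bigl(\eps_{m-1}+\eps_m+q^w(\eps_m+\eps_{m+1}-e_{m+1})\bigr)-B\bigl(\eps_{m-1}+q^w\eps_m\bigr).
$$
We write $P(N)$ for the Poincar\'e series of a graded space $N$.

\begin{prp}\label{series}
In the graded case we have, for $0\leq m\leq k$,
$$
P(H_m(\A,\v))=\Phi_m+P(Z^{m-1})+q^{-w}P(Z^{m-2}).
$$
In particular, if $H^1(\A,\v)=0$, then $P(H_m(\A,\v))=\Phi_m$.
\end{prp}

\begin{proof}
By Lemma \ref{division}, $P(M^{m+1})=A(\eps_{m+1}+\eps_m(e_1-\eps_1))$. The sequences (\ref{relDR}) and (\ref{resC}) give
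\begin{align*}
P(\Br)&=A-q^w\bigl(A(e_1-\eps_1)-A+B\bigr),\\
P(C^{m-1})&=A\eps_{m-1}-q^w\bigl(Ae_{m+1}-P(M^{m+1})\bigr).
\end{align*}
By (\ref{extK}), $P(\K^m)=\eps_mP(\Br)+P(C^{m-1})=\Phi_m+B\eps_{m-1}$. The series of $\nabla\omega\wedge\Om_R^{m-1}$ is $B\eps_{m-1}-P(Z^{m-1})$. It remains to apply Theorem \ref{main}, in which $\iota$ has degree $w$.
\end{proof}

\section{The singular surface and the module structure}

\subsection{The spaces $H^i(\A_\v)$}
The multi-derivations of the normal surface $X_0$ are the multivector fields on $U_0$, where the bracket is symplectic. So the Poisson complex of $\A_\v$ is $\A_\v\to\Der\A_\v\to\A_\v\pi$, and $\omega$ identifies it with the complex of differential forms on $U_0$. The cohomology of the latter has been much studied; see \cite{Jo} and the references there. What we need is its relation with $\Br^+$. Put
$$h=\dim H^1(\A_\v),$$
and let $\tau=\dim T_\v$ be the Tjurina number.

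\begin{prp}\label{surface}
We have $H^0(\A_\v)=\F$, $H^1(\A_\v)\simeq\Tor_1(\Br^+)$ and $\dim H^2(\A_\v)=h+\mu-\tau$. So $\Br^+$ has a minimal resolution
$$0\to R^h\to R^{\mu+h}\to\Br^+\to0 .$$
In the graded case, $H^1(\A_\v)\simeq(\A_\v)_w\,\vec e$ and $H^2(\A_\v)\simeq(\A_\v)_w\,\pi$, where $(\A_\v)_w$ is the component of degree $w$. For $\F=\C$, we have $h=0$ if the link of $X_0$ has first Betti number zero.
\end{prp}

\begin{proof}
The Poisson complex contains the subcomplex $\A_\v\to\Om^1(\A_\v)\to\A_\v$, whose cohomology is $\F,0,\Br_\v$ by Proposition \ref{greuel}. The quotient is concentrated in degree one, where it equals $\Tor_1(T)$ by (\ref{resC}) with $m=k$. This space has dimension $\tau$, since $T$ is torsion of projective dimension at most $1$. Hence $H^0(\A_\v)=\F$, and we get an exact sequence
$$0\to H^1(\A_\v)\to\Tor_1(T)\to\Br_\v\to H^2(\A_\v)\to0 .$$
If $\xi(\v_j)=\sum_ic_{ji}\v_i$, the middle map sends $\xi$ to $\L_\xi\omega/\omega=\Div\xi-\sum_jc_{jj}$, up to sign. On the other hand, (\ref{relations}) gives
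$$\sum_{i,j}t_i\,\p_j[c_{ji}]=\Bigl[\Div\xi-\sum_jc_{jj}\Bigr].$$
So the middle map is also, up to sign, the connecting map of (\ref{Hplus}), whose kernel is $\Tor_1(\Br^+)$. This proves the first two sentences, since $\Br^+$ has rank $\mu$ and projective dimension at most $1$.

In the graded case, $\L_{f\vec e}\,\omega=(\deg f-w)f\omega$. So $f\omega$ is exact if $\deg f\neq w$, and $f\vec e$ is a cocycle if $\deg f=w$. Functions of degree $0$ are constant. Hence such a cocycle is not Hamiltonian unless $f=0$. Likewise, if $f\omega=d\alpha$ with $\alpha$ of degree $0$, then $\iota_{\vec e}(f\omega)=-d\iota_{\vec e}\alpha=0$, so $f=0$. This gives $H^2(\A_\v)$ and an inclusion $(\A_\v)_w\,\vec e\subset H^1(\A_\v)$. The inclusion is an equality because $\mu=\tau$ for weight homogeneous isolated complete intersection singularities of positive dimension \cite{G2}.

Finally, if the link has first Betti number zero, then a closed $1$-form on $U_0$ has a holomorphic primitive, which extends to $X_0$ by normality. In the graded case a homogeneous form has a homogeneous primitive, which is then a polynomial. So $h=0$.
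\end{proof}

\subsection{Freeness over the Casimirs}

\begin{prp}\label{free}
Suppose that $\v$ is minimal.
\begin{enumerate}
\item The module $\Br^+/\sum_jR\,\p_j\omega$ has $\mu+h-k$ minimal generators, and $r\leq h$.
\item If $r=0$, then every $H^i(\A,\v)$ has projective dimension at most $1$, and $H^2(\A,\v)$ has a minimal resolution $0\to R^h\to R^{\mu+h-k}$.
\item If $h=0$, then $H^1(\A,\v)=0$ and every $H^i(\A,\v)$ is free over $R$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $1\leq m\leq k$ and $\alpha\in\Om^{m+1}$. By (\ref{iota}), the coefficient of $d\v_K$ in $\iota\alpha$ is $\pm d\v_{K^c}\wedge\alpha/\nu$. It vanishes at the origin, since $K^c\neq\emptyset$. So evaluating coefficients at the origin defines a map $\K^m\to C^{m-1}\to\wedge^{m-1}V$, which sends $\nabla\omega\wedge dt_K$ to $dt_K$. Therefore
\begin{equation}\label{split}
\nabla\omega\wedge\cdot\ :\ \Om_R^{m-1}\to\K^m\quad\text{is injective after tensoring with }\F .
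\end{equation}
For $m=k$ we have $\K^k\simeq\Br^+$, so Proposition \ref{surface} gives the number of generators in (1). That module has rank $\mu-k+r$, whence $r\leq h$.

If $r=0$, the sequence $0\to\Om_R^{m-1}\to\K^m\to H_m(\A,\v)\to0$ is exact. By (\ref{split}), $\Tor_i(H_m(\A,\v))\simeq\Tor_i(\K^m)$ for $i>0$. Now (2) and (3) follow from Propositions \ref{presentation} and \ref{surface}.
\end{proof}

\section{The space $H^1(\A,\v)$}

It remains to study $r$. In this section $\v$ is minimal.

\subsection{Arbitrary isolated singularities in dimension three}

\begin{prp}\label{dim3}
Let $\v\in\C\{x_1,x_2,x_3\}$ have an isolated critical point at the origin. Then $H^1(\A,\v)\neq0$ if and only if there are coordinates $y$ with $\nu=dy_1\wedge dy_2\wedge dy_3$ in which $\v$ is a weight homogeneous polynomial with $w=0$. In that case $H^1(\A,\v)=R\,\vec e$. In all cases, $H^3(\A,\v)\simeq R^\mu$, and $H^2(\A,\v)$ is the direct sum of $R^{\mu-1+r}$ and $h-r$ nonzero cyclic torsion modules.
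\end{prp}

\begin{proof}
Here $k=1$, so $H^2(\A,\v)\simeq\Br^+/R\,\p\omega$. The last sentence follows from Corollary \ref{ranks} and Proposition \ref{free}(1), because $R$ is a discrete valuation ring.

If coordinates $y$ exist as stated, then $\vec e$ is a Poisson vector field which restricts to a nonzero multiple of $t\,\p/\p t$. Since $\p\omega\neq0$ by (\ref{split}), it generates $H^1(\A,\v)$.

Conversely, suppose that $H^1(\A,\v)\neq0$. Then the periods of $\omega$ are constant. Choose $\xi$ with $\Div\xi=1$, so that $\p[\xi(\v)]=\omega$. The periods of $[\xi(\v)]$ are the integrals of $\iota_\xi\nu$ over cycles in the Milnor fibres. By a lemma of Malgrange \cite[\S4]{Ma}, such integrals of a holomorphic form tend to $0$ as $t\to0$ along a ray. Hence $[\xi(\v)]$ and $t\omega$ have the same periods, and they are equal because $\Br$ is free. Thus $\v-\xi(\v)\in\{\A,\A\}\subset J$, and so $\v\in J$. By K.~Saito's theorem \cite{S1}, there are coordinates $y$ in which $\v$ is a weight homogeneous polynomial, of degree $d_1$, say.

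Write $dy=dy_1\wedge dy_2\wedge dy_3$, and let $u_0=1,u_1,\dots,u_{\mu-1}$ be a homogeneous basis of $\A/J$. The classes $[u_j\,dy]$ form an $R$-basis of $\Om^3/d\v\wedge d\Om^1$, and they satisfy
$$t\,\p[u_j\,dy]=\alpha_j[u_j\,dy],\qquad\alpha_j=(\deg u_j-w)/d_1 .$$
Write $[\nu]=\sum_jc_j(t)[u_j\,dy]$; then $c_0(0)\neq0$. Since the periods are constant, $tc_j'+\alpha_jc_j=0$ for all $j$. For $j=0$ this gives $w=0$ and $c_0\in\C^*$. For $j>0$ we then have $\alpha_j>0$, so $c_j=0$. After rescaling $y_1$, we get $\nu=dy+d\v\wedge d\beta$ for some $1$-form $\beta$.

We finish by Moser's method, as in \cite{Fra}. The forms $\nu_s=dy+s\,d\v\wedge d\beta$ do not vanish at the origin. The vector fields $\xi_s$ defined by $\iota_{\xi_s}\nu_s=d\v\wedge\beta$ vanish at the origin, kill $\v$, and satisfy $\L_{\xi_s}\nu_s=-d\nu_s/ds$. Their flow preserves $\v$ and carries $dy$ to $\nu$.
\end{proof}

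\subsection{Weight homogeneous maps}
We now consider the graded case. By Propositions \ref{surface} and \ref{free}, $H^1(\A,\v)=0$ whenever $(\A_\v)_w=0$, and in particular when $w<0$.

\begin{prp}\label{wzero}
If $w=0$, then $H^1(\A,\v)=R\,\vec e$. The Poincar\'e series of $H_m(\A,\v)$ is $\Phi_m$ for $m<k$, and $\Phi_k+B\eps_k$ for $m=k$.
\end{prp}

\begin{proof}
The field $\vec e$ is Poisson and $r\leq h=1$, so $r=1$. Its restriction $\vec e_R$ generates $H^1(\A,\v)$. For $k\geq2$ this is because its coefficients are coprime, and for $k=1$ it follows from (\ref{split}). Thus $P(Z^{k-1})=B\eps_k$ and $Z^p=0$ for $p<k-1$. Apply Proposition \ref{series}.
\end{proof}

\begin{prp}\label{nodes}
Let $\F=\C$ and $w>0$. Suppose that a fibre $X_{t^0}$, with $t^0\neq0$, has $k-1$ ordinary double points $p_1,\dots,p_{k-1}$ such that the hyperplanes $\operatorname{im}d\v(p_a)\subset\C^k$ meet in a line. Then $H^1(\A,\v)=0$.
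\end{prp}

Nothing is assumed about the other singular points of this fibre. For $k=1$ the condition is empty, and for $k=2$ one node is enough.

\begin{proof}
Suppose that $\nabla_\zeta\omega=0$ with $\zeta\neq0$. For smooth $X_t$, put $v(t)=\int_{X_t}\omega\wedge\bar\omega>0$.

1. \emph{The function $v$ is finite.} Let $Q=\{1\leq\max_i|x_i|^{1/\varpi_i}\leq2\}$. For the weighted action of $\lambda>0$, the integral over $X_t\cap\lambda Q$ is $\lambda^{-2w}$ times the integral over $X_{\lambda^{-1}t}\cap Q$. The latter stays bounded as $\lambda\to\infty$, because $\v$ is a submersion near the compact set $X_0\cap Q$. Summing over $\lambda=2^j$ proves the claim. By homogeneity, $v(\lambda t)=|\lambda|^{-2w}v(t)$ for $\lambda\in\C^*$. Integrating only near one smooth point of $X_{t^0}$ shows that $v$ is bounded below by a positive constant near $t^0$.

2. \emph{We have $\zeta(v)=0$.} Over a dense Zariski open set $S\subset\C^k$, the surfaces $X_t$ have a smooth projective family of compactifications $Y_t$, with a relative normal crossing boundary. Being square integrable, $\omega$ has no pole on $Y_t$. So it defines a holomorphic section $\tilde\omega$ of the bundle of the $H^2(Y_t,\C)$, of type $(2,0)$, and $v=\tilde\omega\cdot\overline{\tilde\omega}$ is real analytic on $S$. The class $\nabla_\zeta\tilde\omega$ restricts to zero on $X_t$, so it is a combination of classes of boundary curves. These have type $(1,1)$. Hence $\zeta(v)=\nabla_\zeta\tilde\omega\cdot\overline{\tilde\omega}=0$.

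3. \emph{Coordinates near $t^0$.} By the Morse lemma with parameters, there are coordinates at $p_a$ and $t^0$ in which $\v(z,y)=(s,y)$, with $s=z_1^2+z_2^2+z_3^2$ and $y\in\C^{k-1}$. The period of $\omega$ over the vanishing sphere is $s^{1/2}$ times a holomorphic unit. Its square $s_a$ is therefore holomorphic near $t^0$, and
$$
s_a(t^0)=0,\qquad\ker ds_a(t^0)=\operatorname{im}d\v(p_a),\qquad\zeta(s_a)=0,\qquad\vec e_R(s_a)=-2ws_a .
$$
Since $\vec e_R(t^0)\neq0$, there is a function $u$ near $t^0$ with $\vec e_R(u)=1$. Then $(s_1,\dots,s_{k-1},u)$ are coordinates near $t^0$. In them, $\zeta$ is a nonzero multiple of $\p/\p u$, and $\vec e_R=\p/\p u-2w\sum_as_a\,\p/\p s_a$.

By step 2, $\p v/\p u=0$ on $S$ near $t^0$. Since $\vec e_R(v)=-wv$, we get
$$\sum_as_a\frac{\p v}{\p s_a}=\frac v2 .$$
For $k=1$ this is absurd. For $k\geq2$, choose $(s_1,\dots,s_{k-1},u)$ close to $t^0$ such that the points $(\lambda s_1,\dots,\lambda s_{k-1},u)$ lie in $S$ for $0<|\lambda|\leq1$. Along these points $v$ is proportional to $|\lambda|$, which contradicts the lower bound of step 1.
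\end{proof}

\begin{cor}\label{generic}
Let $\F=\C$, let all the weights be $1$, and fix degrees $d_1,\dots,d_k\geq2$ other than a single cubic or two quadrics. For $\v$ in a nonempty Zariski open set of forms of these degrees, $H^1(\A,\v)=0$ and $P(H_m(\A,\v))=\Phi_m$ for $0\leq m\leq k$.
\end{cor}

\begin{proof}
The excluded cases are those with $w=0$, and the case $w<0$ is settled, so let $w>0$. Consider the pairs $(\v,t)$ such that $X_0$ has an isolated singularity and $X_t$ is smooth. The closure of $X_t$ in $\P^n$ is then smooth and transverse to the hyperplane at infinity. So the spaces $H^2(X_t,\C)$ form an algebraic vector bundle with algebraic connection, and the linear independence of $\p_1\omega,\dots,\p_k\omega$ is a Zariski open condition on $(\v,t)$. It therefore suffices to find one $\v$ to which Proposition \ref{nodes} applies. For $k=1$ any smooth curve will do, so let $k\geq2$.

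Name the variables $x_1,\dots,x_{k-1}$ and $y=(y_1,y_2,y_3)$. For $a<k$, choose a form $g_a(x_a,y)$ of degree $d_a$, monic in $x_a$, defining a surface $W_a\subset\P^3$ whose only singularity is one node. Put $\v_a=g_a(x_a,\gamma_ay)$ with $\gamma_a\in\mathrm{GL}_3(\C)$ general. The surface $\Sigma=\{\v_1=\dots=\v_{k-1}=0\}\subset\P^{n-1}$ is the fibre product of the finite maps $W_a\to\P^2$, translated by the $\gamma_a^{-1}$. By Kleiman's transversality theorem \cite{Kl}, $\Sigma$ is smooth at the points lying over smooth points of all the $W_a$. Over the image of the node of $W_a$ the other factors are \'etale, so the remaining points of $\Sigma$ are nodes.

Take $\v_k$ general. It cuts $\Sigma$ along a smooth curve, so $X_0$ has an isolated singularity. Choose a node of $\Sigma$ above the node of $W_a$, and lift it to a point $p_a\in\C^n$ with $\v_k(p_a)=1$. Then $p_a$ is a node of the fibre over $(0,\dots,0,1)$. As $d\v_a(p_a)=0$, the image of $d\v(p_a)$ is $\{dt_a=0\}$. These hyperplanes meet in a line.
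\end{proof}

For example, three general quadrics in five variables have $\mu=31$, and the modules $H^0,\dots,H^5$ have ranks $1,0,28,90,92,31$.

\subsection{The weights do not determine the cohomology}

\begin{prp}\label{quartic}
Let $\v_1=\sum_{i=1}^4x_i^4$ and $\v_2=\sum_{i=1}^4\lambda_ix_i^4$, where the $\lambda_i\in\C$ are distinct. Then $X_0$ has an isolated singularity and $w=4$, but $H^1(\A,\v)$ has rank one. Hence the Poincar\'e series of $H^1(\A,\v)$ and $H^2(\A,\v)$ differ from those of a general pair of quartics.
\end{prp}

\begin{proof}
The critical locus of $\v$ is the union of the coordinate axes, and it meets $X_0$ only at the origin. Put $\ell_i=t_2-\lambda_it_1$ and $D=\ell_1\ell_2\ell_3\ell_4$. Let $t$ vary in a small ball on which $t_1D\neq0$, and choose fourth roots of the $\ell_i$ there. The form
$$F_t=\sum_i\ell_ix_i^4=t_2\v_1-t_1\v_2$$
vanishes on $X_t$. So $f_t(x)=(\ell_1^{1/4}x_1:\dots:\ell_4^{1/4}x_4)$ maps $X_t$ to the Fermat quartic surface $Y\subset\P^3$, which does not depend on $t$.

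Let $\omega_Y$ be the standard holomorphic $2$-form on $Y$. Its pull-back to the cone $\{F_t=0\}$ is $D^{1/4}\,\iota_{\vec e}(\nu/dF_t)$. Since $dF_t\wedge d\v_1=t_1\Theta$, we have $\nu/dF_t=t_1^{-1}d\v_1\wedge\omega$. Contracting with $\vec e$ and restricting to $\v_1=t_1$ gives
$$f_t^*\omega_Y=4D^{1/4}\,\omega .$$
As $f_t$ depends continuously on $t$, the class of the left-hand side is flat. So the period map has rank at most one, that is, $r\geq1$. We have $r\neq2$ because $\nabla_{\vec e_R}\omega=-4\omega\neq0$. The last assertion follows from Corollaries \ref{ranks} and \ref{generic}.
\end{proof}

\end{document}
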